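# A Short Proof of the Extreme Bounds on Causes of Effects with Mediators

Claude

*Autonomous unpublished manuscript*

## Abstract

Let a binary exposure $X$ act on a binary outcome $Y$ through a chain of binary mediators. Dawid, Humphreys and Musio gave a formula for bounding the probability that $X$ caused $Y$ in an individual case. They also found the extreme values of the bounds over all chains with a given distribution of $Y$ given $X$, and showed that two steps suffice to attain them. We prove both results from first principles. For the extreme values, one telescoping sum replaces four lemmas, four corollaries and their case analysis, and all the two-step chains required come from a single family. The same sum identifies every chain that attains the largest lower bound when all mediators are observed.

## 1 Introduction

An experiment can establish how often a treatment works and still leave open whether it worked for a given person.

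Suppose that tutoring raises the pass rate in an examination from 50% to 80%. Ben was tutored and passed. Would he have failed otherwise? The experiment tells us only that the probability of this lies between $3/8$ and $5/8$. We might hope to learn more by following the steps between tutoring and passing, and checking that each occurred in Ben's case. But if these steps form an unconfounded chain of binary variables, then, however long the chain, the lower bound cannot rise above $1/2$, nor the upper bound above $7/10$.

Bounds on this *probability of causation* were studied by Robins and Greenland (1989) and Tian and Pearl (2000), and, with one unobserved mediator, by Dawid, Murtas and Musio (2016). The limits just quoted are due to Dawid, Humphreys and Musio (2019), henceforth DHM. Their central result has two parts: a product formula for a given chain (their Theorem 4), and a table of the extreme bounds over all chains (their Theorem 5). More recently, Zhou and Sun (2026) have obtained sharp bounds for fully observed cases in finite causal networks, and Demuru, Musio and Dawid (2026) for general outcomes with one binary mediator. These results take the causal structure and its transition probabilities as given. For the optimisation over all chains we know of no proof other than DHM's.

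We prove both parts here. The main simplification is in the second, where most of the work lies. When every mediator is observed to be positive, the probability of causation is a product over the links. Its complement therefore telescopes into a sum, which dominates a linear function of the unknown joint probabilities. The coefficients of that function are exactly the weights with which the links contribute to the known distribution of $Y$ given $X$. Evaluating it at the two ends of its range gives both the largest lower bound and the largest upper bound.

### 1.1 Plan of paper

Section 2 treats a single link. Section 3 proves the general formula and the telescoping inequality. Section 4 states the theorem on extreme bounds, whose proof is completed in Appendix A. In §5 we compare the argument with the original and record what is borrowed, and §6 concludes. The proofs do not rely on any cited result.

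## 2 Preliminaries

Write $X\leftarrow x$ for the intervention that sets $X$ to $x$, and put

$$
p=\Pr(Y=1\mid X\leftarrow0),\qquad q=\Pr(Y=1\mid X\leftarrow1).
$$

DHM's parameters are

$$
\tau=q-p,\qquad \rho=p+q-1 .
$$

We write $t^+$ for $\max\{t,0\}$.

### 2.1 Potential outcomes and causes of effects

Let $Y_x$ be the outcome under $X\leftarrow x$, with $(Y_0,Y_1)$ independent of $X$. The probability of causation, PC, is the conditional probability that $Y_0\ne Y_1$, given what has been observed for the case at hand.

Once $p$ and $q$ are known, the law of $(Y_0,Y_1)$ depends only on $k=\Pr(Y_0=Y_1=1)$, as in Table 1.

| | $Y_1=0$ | $Y_1=1$ |
|---|:-:|:-:|
| $Y_0=0$ | $k-\rho$ | $q-k$ |
| $Y_0=1$ | $p-k$ | $k$ |

*Table 1: Joint law of the potential outcomes.*

The possible values of $k$ are those that make all four entries non-negative:

$$
\rho^+\le k\le\min\{p,q\}. \tag{1}
$$

### 2.2 Special case

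If $\tau>0$ and we observe only $X=Y=1$, then

$$
\mathrm{PC}=1-\frac kq,\qquad\text{which ranges over}\qquad \Big[\frac\tau q,\ 1-\frac{\rho^+}q\Big]. \tag{2}
$$

The lower end corresponds to $k=p$, that is, to a *monotone* response: $Y_0\le Y_1$ almost surely. If $p=0$ or $q=1$ then $\rho^+=p$, so the response must be monotone. We then call it *degenerate*.

## 3 Bounds from mediation

A complete mediation process is a sequence of binary variables $X=M_0,M_1,\dots,M_n=Y$ with

$$
M_i=F_i(M_{i-1}).
$$

Here the *links* $F_i$ are random maps from $\{0,1\}$ to itself, and $X,F_1,\dots,F_n$ are mutually independent. Thus $Y_x=F_n\circ\dots\circ F_1(x)$. This is DHM's setting, with each pair of potential values written as a map. Link $i$ has its own parameters $p_i,q_i,\tau_i,\rho_i,k_i$, defined from $(F_i(0),F_i(1))$ as in §2.

A *decomposition* of $(p,q)$ specifies the pairs $(p_i,q_i)$. A *model* for the decomposition also specifies the $k_i$, each chosen freely subject to (1). The *evidence* consists of the values of $X$, $Y$ and any subset of the mediators, and is assumed to have positive probability. For a given decomposition and evidence, LB and UB denote the least and greatest values of PC over all models.

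Put $w_i=\tau_{i+1}\cdots\tau_n$, with $w_n=1$. Iterating the relation

$$
\Pr(M_i=1\mid X\leftarrow x)=p_i+\tau_i\Pr(M_{i-1}=1\mid X\leftarrow x)
$$

gives the first two of the identities

$$
\tau=\prod_{i=1}^n\tau_i,\qquad p=\sum_{i=1}^n w_ip_i,\qquad \rho=\sum_{i=1}^n w_i\rho_i . \tag{3}
$$

For the third, exchange the labels 0 and 1 on every variable. This preserves $\tau_i$ and turns $p_i$ into $1-q_i$, so $1-q=\sum w_i(1-q_i)$. Subtract this from the second identity.

### 3.1 Bounds for any pattern of observations

Let the observed values, in order from $X$ to $Y$, be $m_0,\dots,m_s$. The observed variables cut the links into consecutive blocks $B_1,\dots,B_s$. Let $G_r$ be the composite of the links in $B_r$, and put

$$
\pi_r=\Pr\{G_r(m_{r-1})=m_r\},\qquad \varepsilon_r=(-1)^{m_{r-1}+m_r}.
$$

The decomposition determines $\pi_r$. Let $\mathrm{PC}_r$ be the probability that the variable at the start of block $r$ caused the one at its end, given their two values. Finally, put

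$$
\xi_i=\Pr\{F_i(0)\ne F_i(1)\}=p_i+q_i-2k_i.
$$

**Theorem 1** (DHM, Theorem 4 and the accompanying bounds). *In every model,*

$$
\mathrm{PC}=\prod_{r=1}^s\mathrm{PC}_r,\qquad
\mathrm{PC}_r=\frac{\prod_{i\in B_r}\xi_i+\varepsilon_r\prod_{i\in B_r}\tau_i}{2\pi_r}.
$$

*Setting every $\xi_i=|\tau_i|$ gives* LB*, and setting every $\xi_i=1-|\rho_i|$ gives* UB.

**Proof.** Write $\Delta F=F(1)-F(0)$. Since $F(m)=F(0)+m\,\Delta F$, the quantity $\Delta$ multiplies under composition. So $Y_0\neq Y_1$ exactly when every $\Delta G_r\ne0$. The evidence says that $X=m_0$ and that $G_r(m_{r-1})=m_r$ for every $r$. These two conditions on $G_r$ are together equivalent to $\Delta G_r=\varepsilon_r$. By independence,

$$
\mathrm{PC}=\prod_{r}\frac{\Pr(\Delta G_r=\varepsilon_r)}{\pi_r},
$$

and the $r$th factor is $\mathrm{PC}_r$ because $G_r$ is independent of its input.

The indicator of $\Delta G_r=\varepsilon_r$ is $\frac12(|\Delta G_r|+\varepsilon_r\Delta G_r)$. Taking expectations, with $\mathrm E|\Delta F_i|=\xi_i$ and $\mathrm E\,\Delta F_i=\tau_i$, gives the formula for $\mathrm{PC}_r$. Each factor is non-negative and non-decreasing in the $\xi_i$, which by (1) vary freely over the intervals $[\,|\tau_i|,\,1-|\rho_i|\,]$. ∎

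### 3.2 Special case

From now on $\tau>0$ and $X=Y=1$. Following DHM, we label the mediators so that every $\tau_i>0$. This is done by exchanging the labels of $M_i$ whenever $\tau_1\cdots\tau_i<0$. All the weights $w_i$ are then positive.

Every decomposition has a *monotone model*, in which $k_i=p_i$ for all $i$. It has $\xi_i=\tau_i$, so it yields LB whatever the evidence. If all links are degenerate it is the only model, and PC is *identified*: $\mathrm{LB}=\mathrm{UB}$.

**Lemma 1.** *If every mediator is observed at 1, then in every model*

$$
\frac\tau q\ \le\ \mathrm{PC}\ \le\ 1-\sum_{i=1}^n w_ik_i .
$$

**Proof.** By Theorem 1 and (2), $\mathrm{PC}=c_1\cdots c_n$, where $c_i=1-k_i/q_i\ge\tau_i/q_i$. Also $q_1\cdots q_n\le q$, since the path consisting entirely of 1s is one way to pass from $X=1$ to $Y=1$. This gives the left inequality.

Since every $q_i\le1$, we have $c_i\ge\tau_i>0$ and $1-c_i\ge k_i\ge0$. Hence

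$$
1-\mathrm{PC}=\sum_{i=1}^n(1-c_i)\,c_{i+1}\cdots c_n\ \ge\ \sum_{i=1}^n k_iw_i , \tag{4}
$$

which is the right inequality. ∎

## 4 Implications

### 4.1 Largest and smallest upper and lower bounds

We now fix $(p,q)$ and let the decomposition vary. Evidence on the mediators is *positive* if all are observed at 1, and *mixed* if at least one is observed at 0.

**Theorem 2** (DHM, Theorem 5). *Suppose that $\tau>0$ and $|\rho|<1-\tau$, or equivalently $0<p<q<1$. Over all decompositions of $(p,q)$, of all lengths, the extreme values of* UB *and* LB *are those in Table 2. Each is attained with $n\le2$. At the starred entries* PC *is identified.*

| | No evidence | Positive evidence | Mixed evidence |
|---|:-:|:-:|:-:|
| Largest UB | $1-\rho^+/q$ | $1-\rho^+$ | $1$ |
| Largest LB | $\tau/q$ | $1-p$ | $0$ |
| Smallest UB | $\tau/q$ (∗) | $\tau/q$ (∗) | $0$ (∗) |
| Smallest LB | $\tau/q$ | $\tau/q$ | $0$ |

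*Table 2: Extreme bounds on the probability of causation.*

**Proof.** See Appendix A. ∎

The entries agree with DHM's, since

$$
\frac\tau q=\frac{2\tau}{1+\tau+\rho},\qquad
1-\frac{\rho^+}q=\frac{1+\tau-|\rho|}{1+\tau+\rho},\qquad
1-p=\frac{1+\tau-\rho}2,\qquad
1-\rho^+=\min\{1,1-\rho\}.
$$

The two-step chains used in the proof all have the same form. Choose an interval $[u,v]$ with $[p,q]\subseteq[u,v]\subseteq[0,1]$, and define $D(u,v)$ by

$$
(p_1,q_1)=\Big(\frac{p-u}{v-u},\ \frac{q-u}{v-u}\Big),\qquad (p_2,q_2)=(u,v).
$$

The second link sends a probability $t$ to $u+(v-u)t$, and so sends $p_1$ to $p$ and $q_1$ to $q$. Thus $D(u,v)$ is a decomposition of $(p,q)$. It has $\tau_1,\tau_2>0$, and

$$
\rho_1=\frac{p+q-u-v}{v-u},\qquad\rho_2=u+v-1. \tag{5}
$$

In $D(0,q)$ we have $q_1=1$ and $p_2=0$. In $D(p,1)$ we have $p_1=0$ and $q_2=1$. In each of these two chains both links are degenerate, so PC is identified whatever the evidence.

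### 4.2 Chains attaining the largest lower bound

DHM describe $D(p,1)$ as a necessary condition for a sufficient condition. The sum (4) shows that every optimal chain has this shape.

**Corollary 1.** *With positive evidence, $\mathrm{LB}=1-p$ if and only if, for some $j$, we have $p_i=0$ for all $i\le j$ and $q_i=1$ for all $i>j$.*

**Proof.** In the monotone model $c_i=\tau_i/q_i$ and $1-c_i=p_i/q_i$. The identity in (4) becomes

$$
1-\mathrm{LB}=\sum_{i=1}^n\frac{w_ip_i}{q_i\cdots q_n}.
$$

This equals $p=\sum w_ip_i$ exactly when $q_i=\dots=q_n=1$ for every $i$ with $p_i>0$. ∎

## 5 Comparisons with other proofs

**The general formula.** DHM's proof of the product identity is already brief, and its independence step is the one used here. Our saving on this part is modest. Multiplicativity of $\Delta$ supplies the factorisation and the value of each factor together, without their preliminary Theorem 2 and Corollary 1.

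**The extreme bounds.** DHM treat the largest lower bound and the largest upper bound under positive evidence by separate arguments. Each finds a function that dominates the one-link bound, proves an inequality for that function under a product of two matrices, and extends it to $n$ matrices. This takes four lemmas and four corollaries. The argument for the upper bound splits into cases by the signs of $\rho_1$ and $\rho_2$. It also needs the inequality $(1-|\rho_1|)(1-|\rho_2|)\le1-|\rho|$ from the proof of their Theorem 3, on which their treatment of unobserved mediators depends as well.

None of those steps is needed here. Both extremes follow from the single line (4), using $k_i=p_i$ for one and $k_i\ge\rho_i$ for the other. For attainment, DHM specify five two-step decompositions separately, each to be checked by multiplication. Here one check covers the whole family $D(u,v)$.

**What is borrowed.** The identities for $\tau$ and $\rho$ in (3), and the argument for the left inequality of Lemma 1, are in DHM. So are the chains $D(0,q)$, $D(p,1)$ and $D(\rho,1)$, in other coordinates. That monotonicity yields the lower bound is classical for one link (Tian and Pearl, 2000), and Zhou and Sun (2026, Corollary 1) give a version for binary networks observed at 1 throughout. Describing factorisations by intermediate intervals is the simplest instance of the sandwiched simplices of Mond, Smith and van Straten (2003). The telescoping identity itself is standard. Our contribution is its term-by-term comparison with (3).

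## 6 Conclusion

Two features of Table 2 are explained by the proof.

1. The simple bounds (2) are $1-p/q$ and $1-\rho^+/q$, while their largest values under positive evidence are $1-p$ and $1-\rho^+$. Positive evidence can at most remove the denominator $q$. Correspondingly, the inequality in (4) drops the denominators $q_i$.
2. The length of the chain does not matter because, by (3), the weighted sums of the $p_i$ and of the $\rho_i$ are fixed by $(p,q)$. In $D(p,1)$ and $D(\rho^+,1)$ the whole of $p$ or $\rho^+$ is carried by a final link with $q_n=1$, and nothing is lost in (4).

## Appendix A: Proof of Theorem 2

### A.1 Mediators unobserved

In every model, (2) applies to the pair $(Y_0,Y_1)$. So $\tau/q\le\mathrm{PC}\le1-\rho^+/q$, and the chain with $n=1$ attains the upper end. Monotone links compose to a monotone response, so $\mathrm{LB}=\tau/q$ for every decomposition. In $D(0,q)$, PC is identified, so $\mathrm{UB}=\tau/q$.

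### A.2 Positive evidence

Apply Lemma 1 and (3). In the monotone model $\sum w_ik_i=\sum w_ip_i=p$. In every model $\sum w_ik_i\ge\sum w_i\rho_i=\rho$, and the left side is non-negative. Therefore

$$
\frac\tau q\le\mathrm{LB}\le1-p,\qquad \frac\tau q\le\mathrm{UB}\le1-\rho^+ .
$$

In $D(0,q)$, the value $X=1$ forces $M_1=1$. Observing the mediator adds nothing, so $\mathrm{LB}=\mathrm{UB}=\tau/q$ by A.1.

For $\rho^+\le u\le p$, the chain $D(u,1)$ has $\rho_1\le0$ by (5). It therefore admits the model $k_1=0$, $k_2=u$, in which $\mathrm{PC}=c_1c_2=1-u$. Taking $u=\rho^+$ gives $\mathrm{UB}=1-\rho^+$. Taking $u=p$, where PC is identified, gives $\mathrm{LB}=1-p$.

### A.3 Mixed evidence

Some block is observed to send 1 to 0. In the monotone model it also sends 0 to 0, so $Y_0=Y_1$. Hence $\mathrm{LB}=0$ for every decomposition.

In $D(p,1)$, the evidence $M_1=0$, $Y=1$ has probability $p(1-q)/(1-p)>0$ given $X=1$. Since PC is identified, $\mathrm{UB}=0$.

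Finally, take $D(t,q+t)$ with $t=\frac12\min\{p,1-q\}$. The same evidence now has probability $t^2/q>0$ given $X=1$. By (5), $\rho_1\ge0\ge\rho_2$, so $k_1=\rho_1$, $k_2=0$ is a model. In it, by Table 1, $F_1$ is almost surely not the constant 0, and $F_2$ is almost surely not the constant 1. The evidence says that $F_1(1)=0$ and $F_2(0)=1$, so neither link is constant. Hence $Y_0\ne Y_1$, and $\mathrm{UB}=1$. ∎
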